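\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\poly}{\operatorname{poly}}

\title{\textbf{Exact Log-Concave Sampling from Stochastic Gradients\\ in Every Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a smooth strongly log-concave distribution on $\R^d$ can be sampled with \emph{zero error} from noisy gradients, at an expected cost polynomial in $d$. If the potential is $\mu$-strongly convex with condition number $\kappa$, and the gradient noise has mean zero and norm at most $\sigma$, then
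\[
O\bigl(d\log(1+\kappa)\bigr)+\poly\bigl(d,\,1+\sigma/\sqrt\mu\bigr)
\]
expected queries suffice. No value of the potential is used. The first term is optimal: for $\kappa\ge Cd^4$, every sampler needs $\Omega(d\log\kappa)$ queries, even at constant accuracy, with exact values and gradients, and with the mode known. Boundedness of the noise cannot be relaxed to a sub-Gaussian or moment condition. The method also gives an exact polynomial-time sampler for convex bodies and for general log-concave densities given by an evaluation oracle.
\end{abstract}

\section{Introduction}

Guarantees for log-concave sampling normally contain an error parameter $\eps$, and the cost diverges as $\eps\to0$. Gradient noise seems to make this unavoidable, since averaging never removes noise completely. Chen, Chewi, Daskalakis and Rakhlin \cite{CCDR} showed that the divergence is only polylogarithmic for light-tailed noise, while a variance bound alone forces order $1/\eps$.

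Ou and Wang \cite{OW} then determined the complexity when the dimension is fixed. Under a variance bound it is $\Theta(\log(1+\kappa)+\sigma^2/(\mu\eps))$. Without noise they obtain an exact sample from $O(\log(1+\kappa))$ expected gradient queries. Their method rejects from a single global proposal, so its hidden constant is $d^{\Theta(d)}$. Their exact sampler also needs exact gradients.

Two things are therefore unclear. Exactness might be a low-dimensional, noiseless phenomenon. And the true coefficient of $\log\kappa$ is unknown: the lower bounds of \cite{Chewi} give $\log\kappa$ and, separately, at most $d$. We ask:
\begin{center}
\emph{Can one sample exactly, from noisy gradients, at polynomial cost in the dimension,\\ and what does ill-conditioning cost?}
\end{center}

\paragraph{Our contributions.}
\begin{enumerate}
\item We give an exact gradient-only sampler for bounded noise. It makes $O(d\log(1+\kappa))$ expected queries plus a polynomial term free of $\kappa$ (Theorem~\ref{thm:upper}). The main tool turns a rapidly mixing chain into an exact sampler when its weights are accessible only through coin flips (Lemma~\ref{lem:exact}).
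\item We prove an $\Omega(d\log\kappa)$ lower bound in a much stronger oracle model (Theorem~\ref{thm:lower}). So the coefficient of $\log\kappa$ is $\Theta(d)$, for approximate and exact sampling alike.
\item We show that boundedness of the noise is the dividing line for exactness, and we extend exact sampling to all log-concave densities with an evaluation oracle (Section~\ref{sec:other}).
\end{enumerate}
Our additive polynomial has a large exponent, and the two theorems match only once $d\log\kappa$ exceeds it. We do not determine the complexity for moderate $\kappa$.

\subsection{Closest related work}

For well-conditioned targets, approximate sampling is far cheaper than our bound \cite{CCDR,CCRZ,OpenAI}, but these samplers have positive error. This includes \cite{CCRZ}, where a diffusion is simulated exactly but run for a finite time. For general log-concave densities, the strongest approximate guarantees bound the density ratio by $1+\eps$ \cite{MV,KZ}.

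Exact simulation from Markov chains goes back to coupling from the past \cite{PW}. Splitting a kernel into a minorizing part and a residual is used in \cite{MG}, and is combined with Bernoulli factories in \cite{LDL} for chains with an atom of known non-negligible mass. The closest precedent is the work of G\"obel, Liu, Manurangsi and Pappik \cite{GLMP}. On a finite state space, they correct the exponentially small error of a mixed chain by a rare brute-force computation, and we borrow this plan. Without noise, one could apply their result to a grid discretization of our envelope. With noise, the brute-force step breaks down: resolving an error of size $\delta$ by averaging costs $\delta^{-2}$, which a probability of $\delta$ cannot pay for. Lemma~\ref{lem:exact} removes this obstacle.

Our coins are standard \cite{NP,Huber,GLR,BPR}, and the dyadic envelope in Lemma~\ref{lem:accept} is adapted from \cite{OW}. Lower bounds for Gaussians \cite{Chewi,ZS} cannot exceed $d+1$, because that many gradients identify a quadratic. Our hard family follows the $d\log(1/\eps)$ lower bounds of convex optimization \cite{NY,BGP}, with local smoothing as in \cite{GN}.

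\section{Model and main results}

Write $\B$ for the Euclidean unit ball and $v_d$ for its volume. The letters $c,C$ denote positive universal constants.

\begin{definition}[Potential class]
As in \cite{OW}, $\mathcal C_d(L,\mu)$ is the set of $\mu$-strongly convex, $L$-smooth functions on $\R^d$ whose minimizer lies in $\mu^{-1/2}\B$. The target is $\nu_f\propto e^{-f}$.
\end{definition}

\paragraph{Oracle conventions.}
A query at $x$ returns $\nabla f(x)+\xi$. The noise $\xi$ is drawn afresh from an unknown law that may depend on $x$, with $\E\xi=0$ and $\|\xi\|\le\sigma$ almost surely. This is narrower than the variance-bounded, history-dependent oracle of \cite{OW}. The numbers $d,L,\mu,\sigma$ are known. Real arithmetic and private randomness are free, and the stopping rule may use them.

\paragraph{Minimax quantity and normalization.}
Let $N^\star(\eps)$ be the least worst-case expected number of queries that guarantees total variation error at most $\eps$. The value $\eps=0$ means that the output has law exactly $\nu_f$. Rescaling reduces to $\mu=1$, with smoothness $\kappa=L/\mu$ and noise bound $s=\sigma/\sqrt\mu$.

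\subsection{Sampling procedure and guarantees}

A \emph{$p$-coin} is a fresh Bernoulli$(p)$ variable. We will often produce one without learning $p$.

\begin{definition}\label{def:round}
Let $D\ge10^3d$. A convex function $F$ is \emph{$D$-rounded} if $F(0)=0$, $F\le1$ on $\B$, and $F(x)\ge\|x\|/D-D$ for all $x$.
\end{definition}

The sampler has four stages.

\begin{enumerate}
\item \textbf{Certified rounding.} Find an affine change of variables after which the potential, shifted by a constant, is a $D$-rounded function $F$, with $D=O(d^2(1+s))$. This stage never errs.
\item \textbf{Envelope.} On $\Omega=D^3\B$, define a function $u\le F+1$ that is within $1$ of a convex function with polynomial Lipschitz constant. It can be estimated without bias but not computed. Outside $\Omega$ put $u(x)=\|x\|/(2D)$.
\item \textbf{Exact proposal.} Draw $X$ exactly from the density proportional to $e^{-u}$ on $\Omega$. With $W=\int_{\Omega^c}e^{-u}$, toss a fair coin. On heads set $Y=X$. On tails, if $X\in\B$ and an $(e^{u(X)}W/v_d)$-coin succeeds, draw $Y$ with density $e^{-u}/W$ on $\Omega^c$. Otherwise repeat this stage.
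\item \textbf{Acceptance.} Flip an $e^{u(Y)-F(Y)-2}$-coin. On success return $Y$ in the original coordinates. Otherwise go back to stage 3.
\end{enumerate}

\begin{theorem}[Exact upper bound]\label{thm:upper}
For all $d\ge1$, $\kappa\ge1$ and $s\ge0$, this sampler terminates almost surely and returns a point with law $\nu_f$. It shows that
\[
N^\star(0)\le Cd\log(1+\kappa)+C\bigl(d(1+s)\bigr)^C.
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
If $d\ge2$ and $\kappa\ge Cd^4$, then $N^\star(1/10)\ge cd\log\kappa$. This remains true if the minimizer is known to be $0$ and each query returns $f$ on a neighborhood of the query point, in the sense of its germ.
\end{theorem}

Consequently, for every $d\ge2$, $s\ge0$ and $0\le\eps\le1/10$,
\[
cd\le\liminf_{\kappa\to\infty}\frac{N^\star(\eps)}{\log\kappa}
\le\limsup_{\kappa\to\infty}\frac{N^\star(\eps)}{\log\kappa}\le Cd .
\]
The proofs are in Appendices~\ref{app:upper} and~\ref{app:lower}. The next two sections describe the ideas.

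\section{Upper bound: certified geometry and residual correction}

\subsection{Removing the condition number without error}

\paragraph{Idea.}
An exact sampler cannot rely on preprocessing that is merely likely to be right. We therefore never average gradients during rounding. We cut only when a reply is so large that bounded noise cannot explain it.

\paragraph{Proof sketch.}
Each cut removes a quarter of the volume, so there are $O(d\log(1+\kappa))$ cuts. Certifying the final geometry takes $2d$ queries. A random probe exposes bad geometry with constant probability, so this certificate is rarely attempted in vain. After rounding, $F$ may still have walls of slope $\kappa$. The envelope flattens them and increases the total mass by only a constant factor. They reappear in the acceptance coin, at a cost of $O(\log(1+\kappa))$.

\subsection{Correcting an error that cannot be measured}

\paragraph{Idea.}
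A mixed chain has an exponentially small error. We cannot afford to estimate it, but we can write it as a known small number times a probability density, and then simulate that density.

\paragraph{Proof sketch.}
Let $\pi\propto e^{-u}$ on $\Omega$, and let $\Pi$ be the kernel that draws from $\pi$. A long block $Q$ of a reversible chain satisfies $Q=(1-\theta)\Pi+\theta\mathcal R$ for a Markov kernel $\mathcal R$. Then
\begin{equation}\label{eq:split}
Q^k=(1-\theta^k)\Pi+\theta^k\mathcal R^k .
\end{equation}
One step of $\mathcal R$ can be simulated by brute force, at a cost that is exponential but independent of $k$. So the cost of simulating the error term grows linearly in $k$, while its weight decays geometrically. By reversibility, running $\mathcal R$ from the output point gives a coin for the density of the error there. A rejection step that calls this coin very rarely cancels the error exactly.

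\section{Lower bound: a hidden cone reveals few bits per query}

\paragraph{Hard instance: idea.}
The target lives near a thin cone with its apex at the known mode. The axis of the cone encodes $\Theta(d\log\kappa)$ random signs, and a sample reveals all of them.

\paragraph{Proof sketch.}
The potential is a smoothed maximum of constraints, one for each sign. Finding the largest constraint at a query point exposes at most two new signs on average. Smoothing could leak more where many constraints tie. Secret random offsets make such ties unlikely.

\section{Other oracles and the role of bounded noise}\label{sec:other}

The construction needs neither smoothness nor strong convexity when values are available.

\begin{corollary}[General log-concave densities]\label{cor:value}
Let $f:\R^d\to(-\infty,\infty]$ be lower semicontinuous and convex, given by an evaluation oracle. Suppose we are given $x_0,r_0,R_0$ with $f(x_0)\le\inf f+1$ and
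\[
x_0+r_0\B\subseteq\{f\le f(x_0)+1\}\subseteq x_0+R_0\B .
\]
Then $\nu_f$ can be sampled exactly with $\poly(d,\log(2R_0/r_0))$ expected queries and real arithmetic operations. In particular this holds for the uniform law on a convex body with a membership oracle.
\end{corollary}

No condition on the tails of the noise can replace boundedness.

\begin{proposition}[Unbounded noise]\label{prop:noise}
Let $\Psi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing with $\Psi(0)=0$. Suppose a sampler is exact for every $f\in\mathcal C_d(1,1)$ and every unbiased oracle with $\E\Psi(\|\xi\|)\le1$. Then its worst-case expected number of queries is infinite.
\end{proposition}

Both statements are proved in Appendix~\ref{app:other}.

\section{Conclusion}

Bounded gradient noise is compatible with exact sampling at polynomial cost in every dimension, and the leading cost of ill-conditioning is $\Theta(d\log\kappa)$. The main remaining problem is the additive term. In particular, we do not know whether $d\,\mathrm{polylog}(d\kappa)$ queries always suffice without noise, even at constant accuracy.

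\begin{thebibliography}{99}\small
\bibitem{BPR} A.~Beskos, O.~Papaspiliopoulos, G.~Roberts. Retrospective exact simulation of diffusion sample paths with applications. \emph{Bernoulli}, 2006.
\bibitem{BGP} G.~Braun, C.~Guzm\'an, S.~Pokutta. Lower bounds on the oracle complexity of nonsmooth convex optimization via information theory. \emph{IEEE Trans. Inf. Theory}, 2017.
\bibitem{CCDR} F.~Chen, S.~Chewi, C.~Daskalakis, A.~Rakhlin. High-accuracy log-concave sampling with stochastic queries. arXiv:2602.14342, 2026.
\bibitem{CCRZ} F.~Chen, S.~Chewi, A.~Rakhlin, M.~S.~Zhang. Exact simulation of diffusions and improved algorithms for log-concave sampling. arXiv:2608.05022, 2026.
\bibitem{Chewi} S.~Chewi, J.~de Dios Pont, J.~Li, C.~Lu, S.~Narayanan. Query lower bounds for log-concave sampling. \emph{J. ACM}, 2024.
\bibitem{GLMP} A.~G\"obel, J.~Liu, P.~Manurangsi, M.~Pappik. Perfect sampling from rapid mixing. Preprint, 2024.
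\bibitem{GLR} F.~Gon\c{c}alves, K.~\L atuszy\'nski, G.~Roberts. Barker's algorithm for Bayesian inference with intractable likelihoods. \emph{Braz. J. Probab. Stat.}, 2017.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{GN} C.~Guzm\'an, A.~Nemirovski. On lower complexity bounds for large-scale smooth convex optimization. \emph{J. Complexity}, 2015.
\bibitem{Huber} M.~Huber. Nearly optimal Bernoulli factories for linear functions. \emph{Combin. Probab. Comput.}, 2016.
\bibitem{KZ} Y.~Kook, M.~S.~Zhang. R\'enyi-infinity constrained sampling with $d^3$ membership queries. \emph{SODA}, 2025.
\bibitem{LDL} A.~Lee, A.~Doucet, K.~\L atuszy\'nski. Perfect simulation using atomic regeneration with application to sequential Monte Carlo. Preprint, 2014.
\bibitem{LS} L.~Lov\'asz, M.~Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms}, 1993.
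\bibitem{LV} L.~Lov\'asz, S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms}, 2007.
\bibitem{MV} O.~Mangoubi, N.~Vishnoi. Sampling from log-concave distributions with infinity-distance guarantees. \emph{NeurIPS}, 2022.
\bibitem{MG} D.~Murdoch, P.~Green. Exact sampling from a continuous state space. \emph{Scand. J. Statist.}, 1998.
\bibitem{NP} \c{S}.~Nacu, Y.~Peres. Fast simulation of new coins from old. \emph{Ann. Appl. Probab.}, 2005.
\bibitem{NY} A.~Nemirovski, D.~Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem{OpenAI} OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, 2026.
\bibitem{OW} W.~Ou, X.~Wang. Tight sampling complexity with stochastic gradient oracles in fixed dimensions. arXiv:2609.12590, 2026.
\bibitem{PW} J.~Propp, D.~Wilson. Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms}, 1996.
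\bibitem{ZS} H.~Zhou, T.~Suzuki. On complexity of Gaussian sampling. arXiv:2610.20492, 2026.
\end{thebibliography}

\appendix

\section{Proof of the Upper Bound}\label{app:upper}

All subroutines use fresh randomness, so expected costs multiply by Wald's identity.

\subsection{Coins}

We use Huber's theorem \cite{Huber}: if $A>1$ and $Ap\le1-\epsilon$, then an $Ap$-coin can be made from at most $9.5A/\epsilon$ $p$-coins in expectation.

\begin{lemma}\label{lem:coins}
\begin{enumerate}
\item[(a)] Suppose $p\in[\epsilon,1-\epsilon]$ and we can draw unbiased estimates of $p$ bounded in absolute value by $B\ge2$. Then a $p$-coin costs $O(B^2/\epsilon^2)$ draws in expectation.
\item[(b)] For $\lambda\ge0$, an $e^{-\lambda p}$-coin costs at most $\min\{\lambda,1/p\}$ $p$-coins in expectation.
\item[(c)] For $\beta\ge0$, a $1/(1+\beta p)$-coin costs at most $\beta$ $p$-coins in expectation.
\end{enumerate}
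\end{lemma}

\begin{proof}
(a) One draw gives a $(1-p/B)/2$-coin. Double it by Huber's theorem, with margin $\epsilon/B$, and take the complement. This is a $p/B$-coin. Multiply it by $B$, with margin $\epsilon$.

(b) Flip a $p$-coin at each point of a rate-one Poisson process on $[0,\lambda]$, stopping at the first head. Succeed if there is none.

(c) With probability $1/(1+\beta)$, succeed. Otherwise flip a $p$-coin, fail on heads, and start again on tails.
\end{proof}

\subsection{From rapid mixing to exact sampling}

\begin{lemma}[Residual correction]\label{lem:exact}
Let $m$ be a nonatomic probability measure on a Borel set $\Omega$, and let $\pi=wm/Z$ be a probability measure with $H^{-1}\le w\le1$. Let
\[
P(x,dy)=r(x)\delta_x(dy)+q(x,y)a(x,y)\,m(dy)
\]
be a Markov kernel with $0\le q\le H$ and $0\le a\le1$, such that $w(x)q(x,y)a(x,y)$ is symmetric. Suppose $r\le1-\gamma$, the norm of $P$ on mean-zero functions in $L^2(\pi)$ is at most $1-\gamma$, and $H\ge\max\{2,1/\gamma\}$.

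Suppose that each of the following has expected cost at most $H$ at every point: a draw from $m$, an evaluation of $q$, a step of $P$, and coins for $a(x,y)$, $w(x)$ and $1/(Hw(x))$. Then $\pi$ can be sampled exactly using, in expectation, $O(\gamma^{-1}\log H)$ steps of $P$, $O(1)$ draws from $m$, and $O(1)$ further cost.
\end{lemma}

\begin{proof}
We may assume $H$ exceeds a large constant. Put $\theta=1/H$.

\emph{Step 1: minorization.}
Let $\ell_x(y)=Zq(x,y)a(x,y)/w(y)$. This function is symmetric in $(x,y)$, is at most $H^2$, and has $\pi$-mean $1-r(x)$. Splitting at the first move gives
\[
P^j(x,\cdot)=r(x)^j\delta_x+g_x\pi,\qquad
g_x=\sum_{i=0}^{j-1}r(x)^iP^{j-1-i}\ell_x .
\]
Expanding over paths shows that $g_x(y)=g_y(x)$. The spectral assumption gives
\[
\|g_x-1\|_{L^2(\pi)}\le(1+jH^2)(1-\gamma)^{j-1}\le\theta/6
\]
for $j=\lceil C\gamma^{-1}\log H\rceil$.

Put $n=2j\le H^2$ and $Q=P^n$. Splitting at the last move gives $Q(x,dy)=r(x)^n\delta_x(dy)+p(x,y)m(dy)$, where
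\begin{equation}\label{eq:p}
p(x,y)=\sum_{i=1}^n\E_x\bigl[q(X_{i-1},y)a(X_{i-1},y)\bigr]\,r(y)^{n-i}\le nH .
\end{equation}
Keeping only paths that move in both halves,
\[
Zp(x,y)/w(y)\ge\langle g_x,g_y\rangle_{L^2(\pi)}\ge1-\theta/2 .
\]
Hence $\mathcal R=(Q-(1-\theta)\Pi)/\theta$ is a Markov kernel, and it is reversible for $\pi$.

\emph{Step 2: simulating $\mathcal R$.}
We have
\[
\theta Z\,\mathcal R(x,dy)=Zr(x)^n\delta_x(dy)+b(x,y)m(dy),
\qquad b(x,y)=Zp(x,y)-(1-\theta)w(y),
\]
and $1/(2H^2)\le b\le nH$. A $Z$-coin is a $w(y)$-coin with $y\sim m$. An $r(y)$-coin is obtained by taking one step from $y$. So \eqref{eq:p} gives an unbiased estimate of $b(x,y)/(2nH)$ bounded by $1$. By Lemma~\ref{lem:coins}(a), a $b(x,y)/(2nH)$-coin costs $H^{O(1)}$.

Now repeat the following until a point is returned. With probability $1/2$, return $x$ if a $Zr(x)^n/(2nH)$-coin succeeds. With probability $1/2$, draw $y\sim m$ and return it if a $b(x,y)/(2nH)$-coin succeeds. An attempt succeeds with probability $\theta Z/(4nH)\ge H^{-O(1)}$, and the returned point has law $\mathcal R(x,\cdot)$. Thus a step of $\mathcal R$ has expected cost at most $H^{C_1}$, for a universal integer $C_1$.

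\emph{Step 3: correction.}
Put $k=C_1+2$. Draw a point from $m$ and apply $Q^k$, obtaining $X$. The density of $m$ relative to $\pi$ is $h_0=Z/w\le H$. By \eqref{eq:split} and reversibility, $X$ has density
\[
1-\theta^k+\theta^k\mathcal R^kh_0=(1-\theta^k)(1+\beta h),
\qquad h=\frac{\mathcal R^kh_0}{H},\qquad \beta=\frac{\theta^kH}{1-\theta^k},
\]
relative to $\pi$. To flip an $h(x)$-coin, run $k$ steps of $\mathcal R$ from $x$ to a point $y$, and multiply a $Z$-coin by a $1/(Hw(y))$-coin.

Accept $X$ with probability $1/(1+\beta h(X))$, using Lemma~\ref{lem:coins}(c), and restart on rejection. An accepted point has law exactly $\pi$. The acceptance probability is $1-\theta^k\ge1/2$. The expected cost of the coin is $O(\beta kH^{C_1})=O(1)$.
\end{proof}

\begin{proposition}\label{prop:lip}
Let $\Omega=R\B$, and let $g$ be convex and $G$-Lipschitz on $\Omega$, with $GR\ge10\sqrt d$. Let $u$ be measurable with $|u-g|\le1$. Suppose a routine returns unbiased estimates of $u(x)$ bounded in absolute value by $B\ge2$. Then the law proportional to $e^{-u}$ on $\Omega$ can be sampled exactly with $\poly(d,GR,B)$ expected calls.
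\end{proposition}

\begin{proof}
Let $\delta=1/G$. From $x$, propose $y$ uniformly in $x+\delta\B$. If $y\in\Omega$, accept it with probability
\[
a(x,y)=\tfrac12e^{-4p},\qquad p=\frac{u(y)-u(x)+4}{8}\in\Bigl[\frac18,\frac78\Bigr].
\]
By Lemma~\ref{lem:coins}(a,b), a step costs $O(B^2)$ calls. The chain is lazy. It is reversible because $e^{-u(x)}a(x,y)$ is symmetric.

One-dimensional marginals of the uniform law on $\B$ have density at most $\sqrt d$. Hence at least $2/5$ of $x+\delta\B$ lies in $\Omega$, for every $x\in\Omega$. If $\|x-x'\|\le\delta/(10\sqrt d)$, the two proposal balls share at least $9/10$ of their volume. Since $a\ge c$, the two transition laws then overlap by a constant, and $r\le1-c$.

A log-concave law on a set of diameter $2R$ satisfies
\[
\pi(S_3)\ge\frac{\operatorname{dist}(S_1,S_2)}{R}\min\{\pi(S_1),\pi(S_2)\}
\]
for every partition $S_1,S_2,S_3$ \cite{LS}. Our law is within a factor $e^2$ of such a law. The usual conductance argument and Cheeger's inequality \cite{LS} therefore give a spectral gap $\gamma\ge c/(dG^2R^2)$.

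Apply Lemma~\ref{lem:exact} with $m$ uniform on $\Omega$, $w=e^{-u-B}$ and $q\le(GR)^d$. One call gives a $(B\pm u(x))/(2B)$-coin. So Lemma~\ref{lem:coins}(b) supplies coins for $e^{-u-B}$ and $e^{u-B}$. We may take $\log H=O(B+d\log(GR))$.
\end{proof}

\subsection{Certified rounding}

\begin{proposition}\label{prop:round}
With $O(d\log(1+\kappa))+\poly(d,1+s)$ expected queries, one can find $z$ and an invertible matrix $S$ with the following properties, which hold with probability one. The function $F(x)=f(z+Sx)-f(z)$ is $D$-rounded with $D=O(d^2(1+s))$, it is $\kappa$-smooth, and its induced gradient oracle has noise at most $1$.
\end{proposition}

\begin{proof}
Let $x^\star$ be the minimizer and $K=\{f\le f(x^\star)+1\}$. Then $x^\star+\kappa^{-1/2}\B\subseteq K\subseteq3\B$. We maintain a convex body $P\supseteq K$, starting from $3\B$. Let $z$ be its centroid and $T$ the symmetric square root of its covariance. We use three standard facts \cite{LV}:
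\begin{itemize}
\item $z+T\B\subseteq P\subseteq z+(d+1)T\B$, so in particular $\|T\|\le3$;
\item a half-space whose boundary contains $z$ holds at least $1/e$ of the volume of $P$;
\item a log-concave density on $\R$ with variance one is at most $1$.
\end{itemize}

\emph{Cuts.}
Put $\tau=20(1+6s)$. Suppose a query at $z+Tv$, with $\|v\|\le1/20$, returns $\hat g$ with $\|T\hat g\|\ge\tau$. For $y\in K$, convexity and the noise bound give $\langle\hat g,y-z-Tv\rangle\le1+6s$. Therefore
\[
\langle\hat g,y-z\rangle\le\|T\hat g\|/10 .
\]
Intersecting $P$ with this half-space preserves $K$. It removes at least $1/e-1/10>1/4$ of the volume. So there are $O(d\log(1+\kappa))$ cuts in total.

\emph{One round.}
Make up to $\lceil11\log(2d)\rceil$ probes, with $v$ uniform on the sphere of radius $1/20$. At the first reply with $\|T\hat g\|\ge\tau$, cut and end the round. If there is none, query the $2d$ vertices $v=\pm e_i/(200\sqrt d)$. Cut if some reply has $\|T\hat g\|\ge10\sqrt d\,\tau$. Otherwise stop.

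\emph{The certificate.}
Suppose that $\|T\nabla f\|\le11\sqrt d\,\tau$ at all the vertices. This holds when we stop, because $\|T\xi\|\le3s\le\tau$. By convexity, $f(z+Tv)-f(z)\le\tau$ at the vertices, and hence on the ball $\|v\|\le1/(200d)$.

Put $\rho=1/(200d\tau)$, $S=\rho T$ and $D=2(d+1)/\rho$. Then $F\le1$ on $\B$, and so $\|\nabla F(0)\|\le1$. In the new coordinates $K\subseteq P\subseteq(D/2)\B$, which gives $\min F\ge-D/2$. Convexity along rays from $x^\star$ gives
\[
F(x)\ge\min F+\|x-x^\star\|/D-1\ge\|x\|/D-D .
\]
The claims about smoothness and noise follow from $\|S\|\le3\rho$.

\emph{Cost.}
Call a round \emph{steep} if, at some vertex $v'$, the vector $g=T\nabla f(z+Tv')$ has norm at least $9\sqrt d\,\tau$. By the Paley--Zygmund inequality and symmetry, a probe satisfies $\langle g,v\rangle\ge\|g\|/(40\sqrt d)$ with probability at least $3/32$. In that case, monotonicity of the gradient gives
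\[
\langle T\nabla f(z+Tv),v-v'\rangle\ge\langle g,v-v'\rangle\ge\frac{\|g\|}{50\sqrt d}.
\]
Since $\|v-v'\|\le0.055$, we get $\|T\nabla f(z+Tv)\|\ge3\tau$, and the probe cuts. A steep round thus reaches the vertices with probability at most $1/(2d)$. Its expected cost is $O(1)$.

In a round that is not steep, the certificate holds. Then $\B\subseteq\{F\le1\}\subseteq x^\star+D(K-x^\star)$, so $\vol P\le D^{2d}\vol K$. After the first such round, only $O(d\log D)$ rounds remain, and each costs $O(d)$.
\end{proof}

\subsection{The envelope}

Fix the function $F$ of Proposition~\ref{prop:round}. Put $R=D^3$, $\Omega=R\B$, $\Lambda=D^4$ and $Z_F=\int e^{-F}$. Note that $Z_F\ge v_d/e$. Define
\begin{equation}\label{eq:g}
g(x)=\min_{0<t\le1}\frac{F(tx)+\Lambda}{t}-\Lambda .
\end{equation}

\begin{lemma}\label{lem:g}
The function $g$ is convex and $(\Lambda+1)$-Lipschitz. It satisfies $-D\le g\le F$ everywhere and $|g|\le1$ on $\B$. Moreover $\int_\Omega e^{-g}\le CZ_F$.
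\end{lemma}

\begin{proof}
With $\lambda=1/t$, we are minimizing the jointly convex function $\lambda F(x/\lambda)+\Lambda(\lambda-1)$ over $\lambda\ge1$. So $g$ is convex. Taking $t=1$ gives $g\le F$. The bounds $F\ge-D$ and $F(tx)\ge-t\|x\|$ give $g\ge-D$ and $g(x)\ge-\|x\|$. Taking $t=\min\{1,1/\|x\|\}$ gives
\begin{equation}\label{eq:gup}
g(x)+\Lambda\le(\Lambda+1)\max\{1,\|x\|\}.
\end{equation}
For a convex function, this growth bound implies the Lipschitz bound.

Let $t^\star$ attain \eqref{eq:g}, and put $\epsilon=D^{-2}$. If $t^\star\ge1-\epsilon$, then
\[
F((1-\epsilon)x)\le(1-\epsilon)F(t^\star x)/t^\star\le(1-\epsilon)g(x)\le g(x)+1 .
\]
Otherwise $g(x)\ge(\Lambda-D)(1+\epsilon)-\Lambda\ge D^2/2$. Hence
\[
\int_\Omega e^{-g}\le e(1-\epsilon)^{-d}Z_F+e^{-D^2/2}R^dv_d\le CZ_F .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:u}
There is a routine that, for $x\in\Omega$, makes $D^{15}$ queries and returns $\hat u(x)$ with $|\hat u(x)|\le D^8$. Its mean $u(x)=\E\hat u(x)$ satisfies $|u(x)-g(x)|\le1$.
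\end{lemma}

\begin{proof}
Let $\phi(t)=F(tx)$, $n=\lceil D^{15}\rceil-1$ and $t_j=j/n$. One query estimates $\phi'(t_j)$ without bias, with error at most $R$. Let $S_k$ be $1/n$ times the sum of these estimates over $1\le j\le k$. Return
\[
\hat u(x)=\min_{k:\ 1/(4R)\le t_k\le1}\frac{S_k+\Lambda}{t_k}-\Lambda .
\]

First suppose there is no noise. Since $\phi'$ is nondecreasing and at least $-R$,
\[
\phi(t_k)\le S_k\le\phi(t_{k+1})+R/n .
\]
The left inequality gives $\hat u\ge g$. By \eqref{eq:gup} and $F\ge-D$, we have $t^\star\ge1/(2R)$. Choose $k$ with $t_{k+1}\le t^\star<t_{k+2}$. Then $S_k\le\phi(t^\star)+3R/n$ and $t_k\ge t^\star-2/n\ge1/(4R)$. So
\[
\hat u+\Lambda\le(g+\Lambda)(1+8R/n)+12R^2/n\le g+\Lambda+1/2 .
\]

Noise changes $\hat u$ by at most $4R$ times the largest error in the $S_k$. This is at most $4R^2$ almost surely. By Doob's inequality it is at most $8R^2/\sqrt n\le1/2$ in mean. Together with $|g|\le2D^7$ on $\Omega$, this proves both claims.
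\end{proof}

Extend $u$ by $u(x)=\|x\|/(2D)$ outside $\Omega$. Then $u\le F+1$ on all of $\R^d$. Also
\begin{equation}\label{eq:W}
W=\int_{\Omega^c}e^{-u}\le e^{-D^2/4}\,d!\,(4D)^dv_d\le e^{-3}v_d .
\end{equation}

\subsection{Acceptance and completion}

\begin{lemma}\label{lem:accept}
For every $x$, an $e^{u(x)-F(x)-2}$-coin costs $O(\log(1+\kappa))+\poly(D,\|x\|)$ expected queries.
\end{lemma}

\begin{proof}
Let $E=F(x)-u(x)+2\ge1$. The function $\psi(t)=\langle\nabla F(tx),x\rangle+\|x\|$ is nonnegative and nondecreasing on $[0,1]$, with integral $F(x)+\|x\|$. A query gives an unbiased estimate $\hat\psi(t)$ with error at most $\|x\|$.

Put $J=\lceil\log_2(2\kappa)\rceil$, $t_j=1-2^{-j}$ for $0\le j\le J$, and $t_{J+1}=1$. Query each of $t_1,\dots,t_{J+1}$ once, and condition on the replies. Define
\[
\bar\psi=\hat\psi(t_j)+2\|x\|+1\quad\text{on }(t_{j-1},t_j],\qquad U=\int_0^1\bar\psi .
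\]
Then $\bar\psi\ge\psi+\|x\|+1$. For $j<J$ we have $2^{-j}\psi(t_j)\le2\int_{t_j}^{t_{j+1}}\psi$. The last two cells have total length at most $1/\kappa$, and $\psi(1)\le2\|x\|+\kappa\|x\|^2$. Therefore
\[
U\le2F(x)+C(1+\|x\|)^2 .
\]

Draw $t$ with density $\bar\psi/U$ and make a fresh query. Then $U\hat\psi(t)/\bar\psi(t)-\|x\|$ is an unbiased estimate of $F(x)$, bounded by $U+\|x\|$. With Lemma~\ref{lem:u}, this gives an unbiased estimate of $E$ bounded by $U+B'$, where $B'=C(D^8+(1+\|x\|)^2)$.

Since $E\ge\max\{1,U/2-B'\}$, the number $p=E/(2(U+B'))$ lies in $[c/B',1/2]$. By Lemma~\ref{lem:coins}(a), a $p$-coin costs $O(B'^2)$ estimates. By Lemma~\ref{lem:coins}(b) with $\lambda=2(U+B')$, an $e^{-E}$-coin costs $O(B')$ $p$-coins. These bounds do not depend on $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Condition on the outcome of Proposition~\ref{prop:round}. By Lemmas~\ref{lem:g} and~\ref{lem:u} and Proposition~\ref{prop:lip}, the point $X$ in stage 3 can be drawn exactly at expected cost $\poly(D)$.

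On $\B$ we have $|u|\le2$. Lemma~\ref{lem:coins}(a,b), with $p=(3-u)/6$ and $\lambda=6$, gives an $e^{u(X)-3}$-coin. By \eqref{eq:W}, it can be thinned to the coin required in stage 3.

Let $Z_u=\int_\Omega e^{-u}$. One pass through stage 3 produces $Y$ with sub-probability density $e^{-u}/(2Z_u)$ on $\Omega$. Outside $\Omega$ the density is
\[
\frac12\int_{\B}\frac{e^{-u(x)}}{Z_u}\,\frac{e^{u(x)}W}{v_d}\,dx\cdot\frac{e^{-u(y)}}{W}
=\frac{e^{-u(y)}}{2Z_u}
\]
as well. After stage 4, the sub-probability density of an accepted point is $e^{-F-2}/(2Z_u)$ on all of $\R^d$. So the output has exactly the target law.

By Lemma~\ref{lem:g}, a pass succeeds with probability $e^{-2}Z_F/(2Z_u)\ge c$. Each fixed moment of $\|Y\|$ is polynomial in $D$. By Lemma~\ref{lem:accept}, the expected cost after rounding is $O(\log(1+\kappa))+\poly(D)$.
\end{proof}

\section{Proof of the Lower Bound}\label{app:lower}

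\subsection{The hard family}

Write $x=(t,z)\in\R\times\R^n$ with $n=d-1$. Fix an integer $K\ge8$. Let $\zeta_{k,i}$, for $k\le K$ and $i\le n$, be independent uniform signs. Put
\[
\theta_{k,i}=\sum_{j\le k}\zeta_{j,i}4^{-j},\qquad
\eta=\frac{20^{-K}}{10^5(K+2)},\qquad
\lambda=\frac{\eta}{(nK)^2}.
\]
Let the offsets $b_{k,i}$ be independent and uniform on $[k\eta,(k+1)\eta)$. Define the \emph{links}
\[
\ell_{k,i}(x)=5^{-k}\Bigl(|z_i-\theta_{k,i}t|-\tfrac23\,4^{-k}t\Bigr)-b_{k,i},
\qquad g=\max\Bigl\{0,\max_{k,i}\ell_{k,i}\Bigr\}.
\]
Each link is convex and $1$-Lipschitz. The Moreau envelope
\[
g_\lambda(x)=\min_y\bigl\{g(y)+\|x-y\|^2/(2\lambda)\bigr\}
\]
is convex and $1/\lambda$-smooth. It satisfies $\max\{0,g-\lambda/2\}\le g_\lambda\le g$, and the minimizing $y$ is within $\lambda$ of $x$. For a large constant $C_0$, let
\[
f(x)=\tfrac12\|x\|^2+\frac{C_0dK}{\eta}\,g_\lambda(x).
\]
Then $f$ is $1$-strongly convex with minimizer $0$. Its smoothness is at most $C_2^Kd^3$ for a universal $C_2$. If $\kappa\ge Cd^4$, we can therefore take $K\ge\max\{8,c\log\kappa\}$.

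\subsection{A sample determines all the signs}

\begin{lemma}\label{lem:decode}
A fixed decoder recovers every $\zeta_{k,i}$ from a sample of $\nu_f$ with probability at least $0.98$.
\end{lemma}

\begin{proof}
Suppose $1/2\le t\le1$ and $|z_i-\theta_{K,i}t|\le4^{-K}/6$ for all $i$. Since $|\theta_{K,i}-\theta_{k,i}|\le4^{-k}/3$, all links are negative there. Hence
\[
\int e^{-f}\ge\tfrac12\,(4^{-K}/3)^ne^{-d/2}.
\]
The integral of $e^{-f}$ over $\{g>\eta\}$ is at most $e^{-C_0dK/2}(2\pi)^{d/2}$. So this set has probability at most $0.01$ when $C_0$ is large.

On $\{g\le\eta\}$, the links of level $K$ give
\[
|z_i-\theta_{K,i}t|\le\bigl(\tfrac23t+10^{-5}\bigr)4^{-K}\qquad\text{for all }i.
\]
The part of this set with $t\le10^{-3}$ has volume at most $2\cdot10^{-3}(2\cdot10^{-3}4^{-K})^n$. It thus has probability at most $0.01$. On the rest, $|z_i/t-\theta_{K,i}|<4^{-K}$ for all $i$. Distinct possible values of $\theta_{K,i}$ are at least $2\cdot4^{-K}$ apart, so rounding $z_i/t$ recovers all the signs.
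\end{proof}

\subsection{Queries expose few signs}

Define an \emph{ideal oracle}. At a query $x$ it returns the formula of the \emph{winner}: the term that attains the maximum in $g(x)$, with ties broken by a fixed order. Given a sampler, define its \emph{ideal run} by answering each query from the potential built using only $0$ and the links that have won so far, including the current winner. Truncate all runs at $T_0=nK/40$ queries.

\begin{lemma}\label{lem:tie}
The ideal run and the true run coincide with probability at least $0.95$.
\end{lemma}

\begin{proof}
Suppose that at a query $x$, every link that has not yet won is more than $2\lambda$ below $g(x)$. Deleting those links does not change $g$ on a ball around $x$ of radius greater than $\lambda$. So it does not change the germ of $f$ at $x$, and the two replies agree.

Now fix one link, and condition on all the randomness except its offset. Until this link wins, the ideal run equals the ideal run with that link deleted, which does not depend on the offset. For the link to come within $2\lambda$ of the maximum before it wins, its offset must lie in one of at most $T_0$ fixed intervals of length $2\lambda$. Summing over the links, the failure probability is at most $nK\cdot2\lambda T_0/\eta=1/20$.
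\end{proof}

\begin{lemma}\label{lem:expose}
No function of the ideal run equals the full array of signs with probability more than $1/10+1/16$.
\end{lemma}

\begin{proof}
Condition on all offsets and on the sampler's private randomness. We answer ideal queries while exposing signs only as needed. In each coordinate $i$, the exposed signs will form a prefix.

Fix a query $(t,z)$. Let $k$ be the first unexposed level in coordinate $i$, and put
\[
\rho=|z_i-\theta_{k-1,i}t|+4^{-k}|t|,
\]
with $\theta_{0,i}=0$. This is the larger of the two possible values of $|z_i-\theta_{k,i}t|$. So the larger possible value $V_i$ of the link $\ell_{k,i}$ satisfies
\[
V_i\ge5^{-k}\rho/3-b_{k,i}.
\]
Whatever the unexposed signs are, a link of level $k'>k$ in this coordinate is at most
\[
5^{-k-1}\bigl(\rho+\tfrac13\,4^{-k}|t|+\tfrac16\,4^{-k}|t|\bigr)-b_{k',i}
\le0.3\cdot5^{-k}\rho-b_{k',i}<V_i .
\]

Now compare $0$, the exposed links, and the numbers $V_i$, using the fixed order for ties. If the best of them is $0$ or an exposed link, it is the winner. Otherwise expose the next sign in the best coordinate. With probability at least $1/2$ that link attains $V_i$, and it is then the winner. If not, repeat the comparison.

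Each query exposes at most two signs in expectation, and its reply depends only on exposed signs. The unexposed signs remain independent and uniform. By Markov's inequality, at least $nK/2$ signs are exposed with probability at most $2T_0/(nK/2)=1/10$. Otherwise, any guess is correct with probability at most $2^{-nK/2}\le1/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose a sampler has error at most $1/10$ and makes at most $T_0/10$ expected queries on every instance. By Lemma~\ref{lem:decode}, its output decodes all the signs with probability at least $0.88$. It exceeds $T_0$ queries with probability at most $0.1$. By Lemmas~\ref{lem:tie} and~\ref{lem:expose}, the decoding probability is then at most $0.1+0.05+0.1+1/16<0.88$. This is a contradiction. Hence $N^\star(1/10)\ge nK/400\ge cd\log\kappa$.
\end{proof}

\section{Proofs for Section~\ref{sec:other}}\label{app:other}

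\begin{proof}[Proof of Corollary~\ref{cor:value}]
The oracle decides membership in $K=\{f\le f(x_0)+1\}$. The deterministic shallow-cut ellipsoid method \cite[Chapter~4]{GLS} finds, in time $\poly(d,\log(2R_0/r_0))$, a point $z$ and a matrix $T$ with
\[
z+T\B\subseteq K\subseteq z+Cd^{3/2}T\B .
\]
The function $f$ varies by at most $2$ on $K$. So $F(x)=f(z+Tx/2)-f(z)$ is at most $1$ on $\B$. Convexity along rays from $x_0$ shows that $F$ is $D$-rounded with $D=O(d^{3/2})$.

Lemma~\ref{lem:g} uses only convexity, lower semicontinuity and Definition~\ref{def:round}. In Lemma~\ref{lem:u}, take $S_k=F(t_kx)$. The same estimates apply, and $u$ is now computed exactly. The acceptance probability in stage 4 is also computed exactly. The tail law is radial, with radius a finite mixture of shifted gamma laws, and $W$ is explicit. Counting arithmetic operations as cost in Lemma~\ref{lem:exact} and Proposition~\ref{prop:lip} changes their bounds only polynomially.
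\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
We use the rare-reply coupling of \cite{CCDR,OW}. Fix $M\ge1$ and $0<\tau\le1$. Let $f_\pm(x)=\|x\|^2/2\pm\tau x_1$. The two targets are at total variation distance at least $\tau/2$.

On $f_\pm$, let the oracle return $x\pm M\chi e_1$, where $\chi$ is a fresh Bernoulli$(\tau/M)$ variable. This reply is unbiased, and
\[
\E\Psi(\|\xi\|)\le\Psi(\tau)+(\tau/M)\Psi(M)\le1
\]
once $\tau$ is small enough in terms of $M$.

Run the sampler on both instances with the same private randomness and the same variables $\chi$. The outputs agree unless some queried $\chi$ equals one. By Wald's identity, this has probability at most $(\tau/M)\E N$, where $N$ is the number of queries on $f_+$. Exactness forces $(\tau/M)\E N\ge\tau/2$, that is, $\E N\ge M/2$. Since $M$ is arbitrary, the worst-case expected cost is infinite.
\end{proof}

\end{document}
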